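\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{enumerate}

\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{When Does Verification Backfire?\\ Sharp Thresholds for (Mis)Information in Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A true and a false message spread among biased agents, some of whom verify what they hear. Merlino and Tabasso showed that, on regular networks, more verification can lower the prevalence of the truth, so that a planner may leave part of the budget unspent. We find the exact limits of this effect over all degree distributions. Let $L$ be the diffusion rate times the mean degree, and let $x$ be the share of agents biased towards the truth. Without homophily, the effect occurs on some network if and only if $x<1/2$ and $L<2+\sqrt{(1-2x)/(1-x)}$. If any level of homophily is allowed, it occurs on some network if and only if $L<3$, whatever the value of $x$. On regular networks, we solve the planner's problem for every budget and every level of homophily. There, the budgets that should not be exhausted form an interval. With heterogeneous degrees they need not.
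\end{abstract}

\section{Introduction}

A person who checks a false claim ends up knowing the truth. Misinformation therefore informs some people, and a policy that suppresses it may reduce the number of people who are correctly informed. We say that verification \emph{backfires} when this happens. A planner who funds information literacy would like to know when backfiring can be ruled out, preferably without knowing much about the network.

\cite{MT}, henceforth MT, discovered this effect in an $SIS$ model in which every agent has $k$ meetings, the diffusion rate is $\lambda$, and a share $x$ of agents is biased towards the truth. Their main result (Proposition 4) says that a planner who maximizes the prevalence of the truth exhausts very small and very large budgets, but not certain intermediate ones if $\lambda$ is low. Its proof signs a derivative at the point where misinformation disappears. This gives the sufficient condition $\lambda k<\bar L(x)$, where
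\begin{equation}\label{Lbar}
\bar L(x)=2+\sqrt{\frac{1-2x}{1-x}}.
\end{equation}
The result concerns regular networks without homophily. With homophily, MT illustrate backfiring numerically. They mention other degree distributions but do not analyze them.

Our main result covers every degree distribution with a finite mean $\langle k\rangle$. Let $L=\lambda\langle k\rangle$. Without homophily, verification never backfires if $x\geq1/2$, nor if $x<1/2$ and $L\geq\bar L(x)$. With arbitrary homophily and arbitrary $x$, it never backfires if $L\geq3$. In both statements, every remaining pair $(x,L)$ admits a network on which verification does backfire. Hence the threshold that MT found to be sufficient on regular networks is necessary for all degree distributions.

With heterogeneous degrees, a calculation at the point of eradication cannot settle the question. Misinformation is no longer linear in the verification rate, and if degrees have infinite variance it survives unless everybody verifies. Moreover, the prevalence that drives diffusion weights agents by degree, while the planner's objective does not. We instead bound the marginal effect of verification at every verification rate. The main observation is that misinformation can respond strongly to verification only if total awareness is large, which limits the value of one more message.

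For regular networks we obtain more. At every level of homophily, the prevalence of the truth is single-peaked in the verification rate as long as misinformation survives. This gives a necessary and sufficient condition for backfiring and the optimal policy for every budget. One might expect the policy to have the same form for all degree distributions. We show that it does not.

Besides MT, our work relates to \cite{MPT}, where unverified messages are never ignored. We model degrees as in \cite{PV}, \cite{JR} and \cite{LP}, and we use MT's version of homophily, which follows \cite{CJP}. The use of monotonicity and concavity to study steady states is standard \citep{LY,JR}. The comparison with a regular network of the same mean degree is also in \cite{JR}, and \cite{HS} prove a related convexity property with respect to curing rates. These $SIS$ results concern a single infection.

Section \ref{model} describes the model and Section \ref{diffusion} its steady state. Section \ref{planner} contains the main results, and Section \ref{discussion} examines their scope. Section \ref{conclusions} lists what remains open. The Appendix collects the proofs.

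\section{The Model}\label{model}

We use the model of MT with homophily (their Section 5.1) and let degrees differ across agents.

\bigskip\noindent\textbf{Agents \& Verification.} There is a unit mass of agents. A share $x\in[0,1)$ is of type $0$, biased towards the true message. The others are of type $1$, biased towards the false one. In each type, a share $\alpha\in[0,1]$ verifies. An uninformed verifier who hears either message comes to believe the truth. An uninformed non-verifier adopts the message that matches her type and ignores the other. Agents transmit what they believe at rate $\nu>0$ per contact, and become uninformed at rate $\delta>0$. The diffusion rate is $\lambda=\nu/\delta$.

\bigskip\noindent\textbf{Network.} Degrees follow a distribution $P$ on the positive integers with finite mean, independently of type and verification. A contact has degree $k$ with probability $kP(k)/\langle k\rangle$. The network is \emph{regular} if $P$ is degenerate. We write
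\[
L=\lambda\langle k\rangle,\qquad L_2=\lambda\langle k^2\rangle/\langle k\rangle\in[L,\infty].
\]
A contact is drawn from one's own type with probability $h\in[0,1]$, and from the whole population otherwise. Thus type $b$ meets the other type with probability $\mu_b$, and type $1$ meets its own with probability $\eta$, where
\[
\mu_0=(1-h)(1-x),\qquad \mu_1=(1-h)x,\qquad \eta=1-\mu_1=h+\mu_0>0.
\]

\bigskip\noindent\textbf{Information Prevalence.} Let $p_b$ be the probability that a contact of type $b$ believes the truth, and $q$ the probability that a contact of type $1$ is misinformed. The exposures of type $b$ to the truth, $t_b$, and to either message, $s_b$, are
\begin{align*}
t_0&=(1-\mu_0)p_0+\mu_0p_1, & s_0&=t_0+\mu_0q,\\
t_1&=\mu_1p_0+\eta p_1, & s_1&=t_1+r,
\end{align*}
where $r=\eta q$ is the exposure of type $1$ to misinformation. In a class of agents with the same type, degree $k$ and verification status, the share $y$ holding a belief evolves over time $\tau$ as
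\begin{equation}\label{dyn}
dy/d\tau=(1-y)k\nu\theta-\delta y.
\end{equation}
Here $\theta=s_b$ for verifiers of type $b$, $\theta=t_0$ for non-verifiers of type $0$, and $\theta=r$ for non-verifiers of type $1$.\footnote{MT's displayed equation for the last class under homophily appears to contain a misprint. Ours yields the steady state in their Proposition 5. We follow the numbering of their arXiv version.}

\bigskip\noindent\textbf{Social Planner.} The planner has a budget $A\in[0,1]$ and chooses $\alpha\in[0,A]$ to maximize $\rho_0(\alpha)$, the long-run share of agents who believe the truth. A budget is \emph{excessive} if $\rho_0(A)<\max_{\alpha\leq A}\rho_0(\alpha)$. Verification \emph{backfires} if some budget is excessive, that is, if $\rho_0$ fails to be nondecreasing.

\section{Diffusion of Truth and Misinformation}\label{diffusion}

Let $f(z)=z/(1+z)$ and
\[
\psi(\theta)=\sum_kP(k)f(\lambda k\theta),\qquad
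\phi(\theta)=\sum_k\frac{kP(k)}{\langle k\rangle}f(\lambda k\theta).
\]
Steady states of \eqref{dyn} correspond to solutions of
\begin{equation}\label{ss}
p_0=\alpha\phi(s_0)+(1-\alpha)\phi(t_0),\qquad p_1=\alpha\phi(s_1),\qquad q=(1-\alpha)\phi(r),
\end{equation}
and the prevalence of the truth is
\begin{equation}\label{rho}
\rho_0=x\big[\alpha\psi(s_0)+(1-\alpha)\psi(t_0)\big]+(1-x)\alpha\psi(s_1).
\end{equation}

\begin{prop}\label{p-ss}
Let $\alpha_c=1-1/(\eta L_2)$.
\begin{enumerate}[i.]
\item System \eqref{ss} has a largest solution, which is continuous in $(\alpha,h)$. The dynamics converge to it whenever the initial shares $y$ are bounded away from zero.
\item Misinformation survives ($q>0$) if and only if $\alpha<\alpha_c$.
\item For $\alpha\geq\alpha_c$, $\rho_0$ is constant as long as $p_1=0$ and strictly increasing thereafter. If $L>2$, it is strictly increasing on this whole range.
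\end{enumerate}
\end{prop}

From now on, all variables refer to the largest solution. By part (iii), $\rho_0$ can fall only while misinformation survives.

\section{Optimal Verification}\label{planner}

We begin with regular networks, where $L=L_2=\lambda k$. If $\eta L\leq1$, misinformation never survives and verification does not backfire. If $\eta L>1$, let $(y_0,y_1)$ be the largest solution in $[0,1]^2$ of
\[
y_0=f\big(L[(1-\mu_0)y_0+\mu_0\alpha_cy_1]\big),\qquad
y_1=f\big(L[\mu_1y_0+\eta\alpha_cy_1]\big).
\]
These are the shares of informed verifiers of each type at $\alpha=\alpha_c$.

\begin{prop}\label{p-reg}
Let the network be regular, with $h\in[0,1]$ and $\eta L>1$.
\begin{enumerate}[i.]
\item Verification backfires if and only if either $y_1=0$, or $y_1>0$ and
\begin{equation}\label{test}
\frac{y_1-\alpha_c\eta L(1-y_1)^2}{1-h\alpha_cL(1-y_1)^2}<\frac{\alpha_c\mu_1L(1-y_0)^2}{1-hL(1-y_0)^2}.
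\end{equation}
\item If it backfires, there is $\underline A\in(\alpha_c/2,\alpha_c)$ such that $\rho_0$ strictly increases on $[0,\underline A]$ and strictly decreases on $[\underline A,\alpha_c]$. There is a unique $\bar A\in(\alpha_c,1)$ with $\rho_0(\bar A)=\rho_0(\underline A)$. For $A\neq\bar A$, the unique optimal policy is
\[
\alpha^*=\begin{cases}\underline A&\text{if }\underline A<A<\bar A,\\ A&\text{otherwise.}\end{cases}
\]
For $A=\bar A$, the optimal policies are $\underline A$ and $\bar A$.
\end{enumerate}
\end{prop}

In particular, the planner strictly prefers to keep misinformation that the budget could eradicate exactly when $A\in[\alpha_c,\bar A)$. In the benchmark of MT, the condition for backfiring is explicit.

\begin{corollary}\label{c-reg}
Let the network be regular and $h=0$. Verification backfires if and only if
\[
x<\tfrac12\qquad\text{and}\qquad \frac1{1-x}<L<\bar L(x).
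\]
Exhausting the budget lowers $\rho_0$ by at most $1/8$ relative to the optimum, with equality for $x=0$, $L=2$ and $A=1/2$.
\end{corollary}

Thus part (ii) of MT's Proposition 4 should be read with the restrictions $x<1/2$ and $L>1/(1-x)$. We now come to our main result, in which the degree distribution is arbitrary.

\begin{prop}\label{p-main}
For every degree distribution with finite mean, the following hold.
\begin{enumerate}[i.]
\item Let $h=0$. If $x\geq1/2$, then $\rho_0$ is nondecreasing in $\alpha$. If $x<1/2$ and $L\geq\bar L(x)$, it is strictly increasing.
\item If $L\geq3$, then $\rho_0$ is strictly increasing in $\alpha$, for all $x\in[0,1)$ and $h\in[0,1]$.
\end{enumerate}
In these cases it is optimal to exhaust every budget. Both statements are sharp:
\begin{enumerate}[i.]\setcounter{enumi}{2}
\item For every $x<1/2$ and $L\in(0,\bar L(x))$, there are $P$ and $\lambda$ with $\lambda\langle k\rangle=L$ for which verification backfires at $h=0$.
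\item For every $x\in[0,1)$ and $L\in(0,3)$, there are $P$ and $\lambda$ with $\lambda\langle k\rangle=L$ for which verification backfires for all $h$ sufficiently close to $1$.
\end{enumerate}
\end{prop}

Survival of misinformation depends on the second moment of the degree distribution, but these guarantees involve only the first. Since $L$ is the average number of transmissions an agent makes while holding a belief, part (ii) says that three such transmissions always justify spending the whole budget.

To see why a majority matters, let $h=0$, and let $R(c)$ be the degree-weighted prevalence of a single message to which a share $c$ of agents is receptive. Misinformation has prevalence $R(c)$ with $c=(1-x)(1-\alpha)$, and the truth has at least $R(1-c)$. The gain from an extra verifier is governed by total awareness, which is at least $R(c)+R(1-c)$. The loss to existing verifiers is governed by $\alpha R'(c)$. We show that $R$ is convex, so total awareness is at least $(1-2c)R'(c)$. Finally, $1-2c\geq\alpha$ when $x\geq1/2$. Strong homophily removes this protection, because agents of type $1$ then live in a society of their own in which $x$ is effectively zero.

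The majority condition is also exact for each fixed degree distribution with finite variance.

\begin{corollary}\label{c-maj}
Let $h=0$ and $\langle k^2\rangle<\infty$. Verification backfires for some $\lambda$ if and only if $x<1/2$. It backfires whenever $1/(1-x)<L_2\leq2$.
\end{corollary}

\section{Discussion}\label{discussion}

\subsection{Several Ranges of Excessive Budgets}

On a regular network, the excessive budgets form an interval. Since the threshold $\bar L(x)$ extends to all degree distributions, it is natural to conjecture that this property does too. The conjecture is false, even without homophily.

\begin{prop}\label{p-ex}
Let $h=0$ and $x=2/5$. There are a distribution with three degrees, a diffusion rate, and budgets $A_1<A_2<A_3$ such that $A_1$ and $A_3$ are excessive and $A_2$ is not.
\end{prop}

The example has a large class of ordinary agents and two small classes of highly connected ones. It shows that no policy with two thresholds, as in Proposition \ref{p-reg}, is optimal in general.

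\subsection{Harmful Misinformation}

MT also consider the objective $\rho_0+\Phi\rho_1$, where $\rho_1=(1-x)(1-\alpha)\psi(r)$ is the prevalence of misinformation. As $\rho_1$ is nonincreasing in $\alpha$, parts (i) and (ii) of Proposition \ref{p-main} hold for this objective whenever $\Phi\leq0$.

\subsection{Correlated Degrees}

We assumed that the degree of a contact is independent of one's own. Some such assumption is needed for a bound in terms of $L$. Suppose that $h=0$, $x<1/2$, and agents meet only others of the same degree. Let a share $1-\varepsilon$ have $\lambda k=2$. By Corollary \ref{c-reg}, verification backfires for small $\varepsilon$, whatever the degree of the remaining agents. Raising that degree makes $L$ arbitrarily large.

\section{Conclusions}\label{conclusions}

We have found exactly which pairs $(x,L)$ guarantee that verification does not backfire, both without homophily and when homophily is unrestricted. On regular networks we have also found the optimal policy for every budget.

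Two questions remain. For a given non-degenerate degree distribution, we do not determine all diffusion rates below the threshold at which verification backfires. For a fixed $h\in(0,1)$ and $x>0$, we do not determine how far the bound $L\geq3$ can be lowered uniformly over degree distributions.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}

\section{Proofs}

The functions $\phi$ and $\psi$ vanish at $0$, are strictly increasing and strictly concave, and are smooth on $(0,\infty)$. For $\theta>0$, define $d(\theta)>0$ by
\[
\phi(\theta)=\frac{\theta}{\theta+d(\theta)}.
\]
For $c\geq0$, let $R(c)$ be the largest solution of $\theta=c\phi(\theta)$. On a regular network, $d\equiv1/L$ and $R(c)=(c-1/L)_+$.

\begin{lemma}\label{l1}
\begin{enumerate}[(a)]
\item $d$ is concave and nondecreasing, $d\leq1/L$, and $d(0):=d(0^+)=1/L_2$.
\item $R(c)=0$ if $c\leq d(0)$. Otherwise $R(c)>0$ and $R(c)+d(R(c))=c$. Hence $R(c)\geq c-d(R(c))$ for all $c$. The function $R$ is nondecreasing and convex, and it is smooth with $0<R'\leq1$ on $(d(0),\infty)$. For $\theta>0$, the numbers $\theta-c\phi(\theta)$ and $\theta-R(c)$ have the same sign.
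\item $\psi(\theta)=L\theta d(\theta)/(\theta+d(\theta))\leq f(L\theta)\leq\phi(\theta)$.
\item $\theta g'(\theta)\leq g(\theta)(1-g(\theta))$ for $g\in\{\phi,\psi\}$, and $\psi'/\phi'$ is nondecreasing.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} Let $E$ denote expectation under $kP(k)/\langle k\rangle$, and let $u=(\theta+1/(\lambda k))^{-1}$. Then $C(\theta):=\theta+d(\theta)=1/E[u]$. By the Cauchy--Schwarz inequality,
\[
C'=\frac{E[u^2]}{E[u]^2}\geq1,\qquad C''=2\,\frac{E[u^2]^2-E[u]E[u^3]}{E[u]^3}\leq0.
\]
Also $C(\theta)\leq E[1/u]=\theta+1/L$, and $C(0^+)=1/L_2$ by monotone convergence. This gives (a). Part (b) follows because $\theta-c\phi(\theta)=\phi(\theta)(C(\theta)-c)$, so that $R$ is $C^{-1}$ extended by zero.

The identity $f(z)=z(1-f(z))$ gives $\psi(\theta)=L\theta(1-\phi(\theta))$. Together with $d\leq1/L$, this yields (c). The first claim in (d) follows from $zf'(z)=f(z)(1-f(z))$ and Jensen's inequality. Finally, $\langle k\rangle\phi'/\psi'$ is the mean of $k$ under weights proportional to $kP(k)(1+\lambda k\theta)^{-2}$. Raising $\theta$ multiplies these weights by a decreasing function of $k$, so this mean does not increase. \hfill$\blacksquare$

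\bigskip
From here on we write
\[
c=\eta(1-\alpha),\qquad\text{so that}\qquad 1-c=\mu_1+\alpha\eta\geq\alpha .
\]

\noindent\textbf{Proof of Proposition \ref{p-ss}.} \textbf{Part (i).} Write \eqref{ss} as $v=T(v)$, with $v=(p_0,p_1,q)$. The map $T$ is continuous and order preserving on $[0,1]^3$. By Tarski's theorem it has a largest fixed point $v^*$, which dominates every subsolution, that is, every $v$ with $v\leq T(v)$. By strict concavity,
\begin{equation}\label{sub}
T_i(\xi v^*)>\xi v_i^*\qquad\text{if }\xi\in(0,1)\text{ and }v_i^*>0.
\end{equation}
So $\xi v^*$ remains a subsolution after a small change of parameters, and $v^*$ is lower semicontinuous. It is upper semicontinuous because limits of fixed points are fixed points.

For convergence, take $\xi>0$ below the infimum of the initial shares. As long as $v(\tau)\geq\xi v^*$, a class with steady-state exposure $\theta^*>0$ has
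\[
y(\tau)\geq\min\{y(0),f(\lambda k\xi\theta^*)\}>\xi f(\lambda k\theta^*).
\]
Thus each coordinate with $v^*_i>0$ stays a fixed distance above $\xi v_i^*$, and $v(\tau)\geq\xi v^*$ for all $\tau$. Let $\underline v$ and $\overline v$ be the coordinatewise lower and upper limits of $v(\tau)$. By \eqref{dyn}, the limit points of $y$ lie between $f(\lambda k\liminf\theta)$ and $f(\lambda k\limsup\theta)$. Fatou's lemma gives $\overline v\leq T(\overline v)$ and $\underline v\geq T(\underline v)$. The first inequality implies $\overline v\leq v^*$. By the second and \eqref{sub}, the largest $\xi\leq1$ with $\underline v\geq\xi v^*$ is $1$.

\textbf{Part (ii).} The last equation of \eqref{ss} is $r=c\phi(r)$, which does not involve $p_0$ or $p_1$. So $r=R(c)$, and Lemma \ref{l1}(b) applies.

\textbf{Part (iii).} With $q=0$, the system is $p_0=\phi(t_0)$, $p_1=\alpha\phi(t_1)$. Its largest solution is nondecreasing in $\alpha$. A solution with $p_1=0$ also solves it for every smaller $\alpha$. The first claim now follows from $\rho_0=x\psi(t_0)+(1-x)\alpha\psi(t_1)$. If $L>2$, then $c\leq d(0)<1/2$, so $t=R(1-c)>0$. The point $(\phi(t),\alpha\phi(t),0)$ has $t_0\geq t_1=t$ and is a subsolution. Hence $p_1>0$ for $\alpha>0$. \hfill$\blacksquare$

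\bigskip
Let $\Sigma(c)=R(c)+R(1-c)$. This function is convex on $[0,1]$ and symmetric about $1/2$.

\begin{lemma}\label{l2}
We have $p_0\geq p_1$, and $p_0$, $p_1+q$, $s_0$, $s_1$ are at most $R(1)$. If $0<\alpha<\alpha_c$, then
\[
p_1>0,\qquad s_1>\Sigma(c),\qquad s_0\geq\Sigma(\min\{c,1/2\}).
\]
\end{lemma}

\noindent\textbf{Proof.} All exposures are at most $n=\max\{p_0,p_1+q\}$. So \eqref{ss} gives $n\leq\phi(n)$, and $n\leq R(1)$. In particular $p_1\leq\phi(p_1)$. If $p_0<p_1$, then $(p_1,p_1,q)$ would be a subsolution above the largest fixed point. Hence $p_0\geq p_1$, and $t_0\geq t_1\geq p_1$.

Let $0<\alpha<\alpha_c$. Then $p_1\geq\alpha\phi(r)>0$, and
\[
t_1\geq\mu_1\phi(t_1)+\eta\alpha\phi(t_1+r)>(1-c)\phi(t_1).
\]
Thus $t_1>R(1-c)$ and $s_1>\Sigma(c)$. This also proves the last claim if $s_0\geq s_1$. If $s_0<s_1$, put $c_0=\mu_0(1-\alpha)\leq c$. Now $p_0\geq\phi(t_0)$ and $p_1\geq\alpha\phi(t_0)$, so $t_0\geq(1-c_0)\phi(t_0)$ and $t_0\geq R(1-c_0)$. By convexity, $\mu_0q=(c_0/c)R(c)\geq R(c_0)$. Hence $s_0\geq\Sigma(c_0)\geq\Sigma(\min\{c,1/2\})$. \hfill$\blacksquare$

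\bigskip\noindent\textbf{The marginal effect of verification.} Let $0<\alpha<\alpha_c$, and let dots denote derivatives in $\alpha$. Put $\kappa=R'(c)\in(0,1]$, so that $\dot q=-\kappa$. Put $\bar p=xp_0+(1-x)p_1$, so that $t_b=hp_b+(1-h)\bar p$. Define
\begin{align*}
D_0&=\alpha\phi'(s_0)+(1-\alpha)\phi'(t_0), & F_0&=\phi(s_0)-\phi(t_0)-\alpha\mu_0\kappa\phi'(s_0),\\
D_1&=\alpha\phi'(s_1), & F_1&=\phi(s_1)-\alpha\eta\kappa\phi'(s_1).
\end{align*}
Let $J\geq0$ be the Jacobian in $p=(p_0,p_1)$ of the first two right-hand sides of \eqref{ss}. Strict concavity gives $(Jp)_b=D_bt_b<p_b$. As both entries of $p$ are positive, $J$ has spectral radius below one, and $(I-J)^{-1}\geq I$ entrywise. By the implicit function theorem and continuity, $p$ is smooth in $\alpha$.

The inequality $D_bt_b<p_b$ reads $(1-h)D_b\bar p<(1-hD_b)p_b$. Therefore $hD_b<1$ and
\[
N:=1-\frac{x(1-h)D_0}{1-hD_0}-\frac{(1-x)(1-h)D_1}{1-hD_1}>0.
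\]
Solving $\dot p_b=F_b+D_b\dot t_b$ yields
\begin{equation}\label{der}
N\dot{\bar p}=Q:=\frac{xF_0}{1-hD_0}+\frac{(1-x)F_1}{1-hD_1},\qquad
\dot t_b=\frac{hF_b+(1-h)\dot{\bar p}}{1-hD_b}.
\end{equation}
In particular,
\begin{equation}\label{t0}
\dot t_0\geq-\frac{h\alpha\mu_0\kappa\phi'(s_0)}{1-hD_0}\qquad\text{whenever }\dot{\bar p}\geq0.
\end{equation}
Finally, Lemma \ref{l1}(d) and $h\phi(t_0)\leq hp_0\leq t_0$ give
\begin{equation}\label{hD}
hD_0\leq h\phi'(t_0)\leq\frac{h\phi(t_0)(1-\phi(t_0))}{t_0}\leq1-\phi(t_0).
\end{equation}

\bigskip\noindent\textbf{Proof of Proposition \ref{p-reg}.} Here $\phi=\psi$ and $\rho_0=\bar p$. On $(0,\alpha_c)$ we have $q=\alpha_c-\alpha$ and $\kappa=1$. By concavity, $F_0\geq\mu_0\phi'(s_0)(q-\alpha)$ and $F_1>\eta\phi'(s_1)(q-\alpha)$. Hence $\dot\rho_0>0$ on $(0,\alpha_c/2]$.

\textbf{Every critical point is a strict maximum.} Suppose $\dot{\bar p}=0$ at some $\alpha\in(0,\alpha_c)$. Since $\ddot q=0$, differentiating \eqref{ss} twice gives $(I-J)\ddot p=(G_0,G_1)^\top$, where
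\begin{align*}
G_0&=2\phi'(s_0)\dot s_0-2\phi'(t_0)\dot t_0+\alpha\phi''(s_0)\dot s_0^2+(1-\alpha)\phi''(t_0)\dot t_0^2,\\
G_1&=2\phi'(s_1)\dot s_1+\alpha\phi''(s_1)\dot s_1^2.
\end{align*}
By \eqref{der}, $\dot s_1=\dot t_1-\eta=(h\phi(s_1)-\eta)/(1-hD_1)<0$. So $G_1<0$. Next, let $\Delta=\phi'(t_0)-\phi'(s_0)\geq0$. By \eqref{hD}, $1-hD_0=1-h\phi'(t_0)+h\alpha\Delta>h\alpha\Delta$. Using $\dot s_0=\dot t_0-\mu_0$ and \eqref{t0},
\[
\frac{G_0}2\leq-\Delta\dot t_0-\mu_0\phi'(s_0)\leq\mu_0\phi'(s_0)\Big(\frac{h\alpha\Delta}{1-hD_0}-1\Big)\leq0.
\]
Thus $\ddot p_0\leq0$ and $\ddot p_1<0$, so $\ddot\rho_0<0$. It follows that $\rho_0$ has at most one critical point in $(0,\alpha_c)$. On $[0,\alpha_c]$, it is either strictly increasing, or strictly increasing up to some $\underline A\in(\alpha_c/2,\alpha_c)$ and then strictly decreasing. By Proposition \ref{p-ss}(iii), verification backfires exactly in the second case.

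\textbf{Part (i).} At $\alpha_c$ we have $(p_0,p_1)=(y_0,\alpha_cy_1)$. Suppose $y_1=0$. Then $\mu_1y_0=0$, so either $xy_0=0$, or $h=1$ and $p_0$ does not depend on $\alpha$. As $p_1>0$ on $(0,\alpha_c)$, in both cases $\rho_0(\alpha)>\rho_0(\alpha_c)$ on that interval, and verification backfires.

Suppose $y_1>0$. The implicit function theorem then applies at $\alpha_c$ to the equations for $p$ with $q=\alpha_c-\alpha$, so the calculations above hold for left derivatives at $\alpha_c$. If $Q<0$ there, verification backfires. If $Q>0$, or if $Q=0$ and hence $\ddot\rho_0<0$, then $\rho_0$ increases just to the left of $\alpha_c$, and verification does not backfire. At $\alpha_c$ we have $s_b=t_b$ and $\phi'(t_b)=L(1-y_b)^2$. Since $x\mu_0=(1-x)\mu_1$, the inequality $Q<0$ is \eqref{test}.

\textbf{Part (ii).} By Lemma \ref{l2}, $\rho_0(\underline A)\leq R(1)-(1-x)q(\underline A)<R(1)=\rho_0(1)$. Also $\rho_0(\alpha_c)<\rho_0(\underline A)$. Proposition \ref{p-ss} then gives a unique $\bar A$, and the policy follows from the shape of $\rho_0$. \hfill$\blacksquare$

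\bigskip\noindent\textbf{Proof of Corollary \ref{c-reg}.} Backfiring requires $L>1/(1-x)$, so assume this. At $\alpha_c$ we have $t_0=t_1=\rho_0=R(1-1/L)=(1-2/L)_+$. If $L\leq2$, then $x<1/2$ and $y_1=0$. If $L>2$, then $y_0=y_1=(L-2)/(L-1)$, and \eqref{test} becomes $(L-2)(L-1)<L-1/(1-x)$. This is $(L-2)^2<(1-2x)/(1-x)$, as in MT. The first claim follows.

For $\alpha\leq\alpha_c$, put $s=\rho_0+r$. Then $\rho_0\leq(1-c)f(Ls)$ and $1-c=1-1/L-s+\rho_0$. Rearranging,
\[
\rho_0\leq s(L-1-Ls)\leq\frac{(L-1)^2}{4L}.
\]
The largest loss from exhausting a budget is $\rho_0(\underline A)-\rho_0(\alpha_c)$. It is at most $(L-1)^2/(4L)$ if $1<L\leq2$, and at most $(3-L)^2/(4L)$ if $2\leq L<3$. Both bounds are at most $1/8$. For $x=0$ and $L=2$, substitution gives $\rho_0(3/8)=1/8$ and $\rho_0(1/2)=0$. \hfill$\blacksquare$

\bigskip
The next lemma reduces Proposition \ref{p-main} to a scalar inequality. Define
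\[
\Lambda=\alpha\eta+\frac{\alpha\mu_1}{1-hD_0}.
\]

\begin{lemma}\label{l3}
Let $0<\alpha<\alpha_c$. Then $\dot\rho_0>0$ if there is $\sigma>0$ with $\sigma\leq s_0$, $\sigma<s_1$ and
\begin{equation}\label{suff}
\sigma\geq\kappa\,(1-\psi(\sigma))\,\Lambda.
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} For $g\in\{\phi,\psi\}$, Lemma \ref{l1}(c,d) gives $g(\sigma)\geq\sigma g'(\sigma)/(1-\psi(\sigma))\geq\kappa\Lambda g'(\sigma)$. As $g$ is strictly increasing and concave,
\begin{equation}\label{both}
g(s_1)-\alpha\eta\kappa g'(s_1)>\frac{\alpha\mu_1\kappa g'(s_0)}{1-hD_0}.
\end{equation}
Take $g=\phi$. Then $F_1>0$, and $x\mu_0=(1-x)\mu_1$ gives $Q>0$. So $\dot{\bar p}>0$, $\dot t_1\geq0$, and \eqref{t0} holds.

Let $B=\alpha\psi'(s_0)+(1-\alpha)\psi'(t_0)$. Since $\psi'/\phi'$ is nondecreasing, $B\phi'(s_0)\leq D_0\psi'(s_0)$. The derivative of the square bracket in \eqref{rho} is therefore
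\begin{align*}
\psi(s_0)-\psi(t_0)-\alpha\mu_0\kappa\psi'(s_0)+B\dot t_0
&\geq-\alpha\mu_0\kappa\psi'(s_0)\Big(1+\frac{hD_0}{1-hD_0}\Big)\\
&=-\frac{\alpha\mu_0\kappa\psi'(s_0)}{1-hD_0}.
\end{align*}
The derivative of $\alpha\psi(s_1)$ is at least $\psi(s_1)-\alpha\eta\kappa\psi'(s_1)$. Weight these two bounds by $x$ and $1-x$, and apply \eqref{both} with $g=\psi$. \hfill$\blacksquare$

\bigskip\noindent\textbf{Proof of Proposition \ref{p-main}.} For parts (i) and (ii), Proposition \ref{p-ss} and Lemma \ref{l3} show that it suffices to verify \eqref{suff} for $0<\alpha<\alpha_c$. Put $a=d(r)=c-r$. Convexity of $R$ gives $R(1-c)\geq r+\kappa(1-2c)$. Since $\kappa\leq1$,
\begin{equation}\label{tan}
\Sigma(c)\geq2r+\kappa(1-2c)\geq\kappa(1-2a).
\end{equation}

\textbf{Part (i).} Let $\gamma=1/(1-x)$. With $h=0$ we have $s_0=s_1$ and $\Lambda=\alpha=1-\gamma c\leq1-\gamma a$. By Lemma \ref{l2} we may take $\sigma=\Sigma(c)$. By \eqref{tan}, it is enough to show
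\begin{equation}\label{goal1}
(1-\psi(\sigma))(1-\gamma a)\leq1-2a.
\end{equation}
This is immediate if $x\geq1/2$, because then $\gamma\geq2$.

Let $x<1/2$ and $L\geq\bar L(x)$, so that $\gamma<2<L$ and $(L-2)^2\geq2-\gamma$. Inequality \eqref{goal1} says $\psi(\sigma)\geq(2-\gamma)a/(1-\gamma a)$. Put $e=d(\sigma)\in[a,1/L]$. Lemma \ref{l1}(b) gives $\sigma\geq1-a-e>0$, and Lemma \ref{l1}(c) then gives
\[
\psi(\sigma)\geq\frac{Le(1-a-e)}{1-a}.
\]
The right-hand side is concave in $e$, so we only need to check $e=a$ and $e=1/L$. The two required inequalities are
\[
\frac{L(1-2a)}{1-a}\geq\frac{2-\gamma}{1-\gamma a},\qquad
1-\frac1{L(1-a)}\geq\frac{(2-\gamma)a}{1-\gamma a}.
\]
In each, the left-hand side decreases in $a$ and the right-hand side increases. At $a=1/L$, both become $(L-2)(L-\gamma)\geq(2-\gamma)(L-1)$, which is $(L-2)^2\geq2-\gamma$. This proves \eqref{goal1}.

\textbf{Part (ii).} Let $L\geq3$ and $d^*=d(R(1))=1-R(1)\leq1/3$.

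\emph{Step 1: we show that}
\begin{equation}\label{step1}
1-hD_0\geq\min\{\alpha,1-d^*\}.
\end{equation}
By Lemmas \ref{l1} and \ref{l2}, $s_1\geq\Sigma(c)\geq1-2d^*$ and $d(s_1)\leq d^*$. Hence
\[
\phi(s_1)\geq\frac{1-2d^*}{1-d^*}\geq\frac12,\qquad
\frac{p_1}{p_0}\geq\alpha\,\frac{1-2d^*}{(1-d^*)^2}\geq\frac{3\alpha}4.
\]
If $\alpha\leq1/3$, then $t_0\geq p_1\geq\alpha/2$ gives $\phi(t_0)\geq f(3\alpha/2)\geq\alpha$, and \eqref{hD} yields \eqref{step1}.

Otherwise, put $w=\min\{3\alpha/4,1/2\}$. Then $t_0/p_0\geq w+h(1-w)$, so $(t_0/p_0)^2\geq4hw(1-w)$. We have $1-\phi(t_0)=\phi(t_0)d(t_0)/t_0$, $\phi(t_0)\leq p_0$ and $d(t_0)\leq d^*$. Thus \eqref{hD} gives
\[
hD_0\leq\frac{hd^*p_0^2}{t_0^2}\leq\frac{d^*}{4w(1-w)}.
\]
For $\alpha\geq2/3$, this bound is $d^*$. For $1/3\leq\alpha\leq2/3$, it is at most $4/(9\alpha(4-3\alpha))\leq1-\alpha$, because $\alpha(1-\alpha)\geq2/9$ and $4-3\alpha\geq2$. This proves \eqref{step1}. In particular,
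\begin{equation}\label{Lam}
\Lambda\leq\alpha\eta+\mu_1=1-c\qquad\text{if }\alpha\leq1-d^*.
\end{equation}

\emph{Step 2: the choice of $\sigma$.} Take $\sigma=\Sigma(\min\{c,1/2\})$, as Lemma \ref{l2} allows, and put $e=d(\sigma)\leq1/3$. By Lemma \ref{l1}(b,c),
\begin{equation}\label{step2}
\sigma\geq1-2e,\qquad \psi(\sigma)\geq\frac{3e(1-2e)}{1-e}\geq\min\{2e,\tfrac12\}.
\end{equation}
For $e\leq1/4$, the last inequality is $3(1-2e)\geq2(1-e)$. For $1/4\leq e\leq1/3$, it is $(3e-1)(4e-1)\leq0$.

\emph{Step 3: the case $c>1/2$.} Here $\alpha<1/2$, so $\Lambda<1/2$ by \eqref{Lam}. By \eqref{step2},
\[
\kappa(1-\psi(\sigma))\Lambda\leq\tfrac12\max\{1-2e,\tfrac12\}\leq1-2e\leq\sigma.
\]

\emph{Step 4: the case $c\leq1/2$.} Now $\sigma=\Sigma(c)\geq r$, so $a\leq e\leq1/3$. We claim that
\begin{equation}\label{step4}
\Lambda\leq1-2a+\min\{\tfrac32e,\,1-2a\}.
\end{equation}
If $\alpha\leq1-d^*$, this follows from $\Lambda\leq1-c\leq(1-2a)+a$. If $\alpha>1-d^*$, then $c<d^*\leq1/3$. By \eqref{step1}, $\mu_1\leq1$ and $\alpha\leq1-c$,
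\[
\Lambda\leq1-c+\mu_1\Big(\frac{\alpha}{1-d^*}-1\Big)\leq1-2c+\frac{(1-c)d^*}{1-d^*}\leq1-2a+\tfrac32(1-c)d^*.
\]
The last term is at most $(1-c)/2\leq1-2c\leq1-2a$. Moreover, $t=R(1-c)$ satisfies $t=(1-c)\phi(t)\leq(1-c)R(1)$. Hence $e\geq d(t)\geq1-c-t\geq(1-c)d^*$. This proves \eqref{step4}.

If $e\geq1/4$, then \eqref{step2} and \eqref{step4} give $(1-\psi(\sigma))\Lambda\leq\Lambda/2\leq1-2a$. If $e\leq1/4$, they give
\begin{align*}
(1-\psi(\sigma))\Lambda&\leq(1-2e)\big(1-2a+\tfrac32e\big)\\
&=1-2a-e\big[2(1-2a)-\tfrac32(1-2e)\big]\leq1-2a,
\end{align*}
since $a\leq e$. In both cases \eqref{tan} yields \eqref{suff}.

\textbf{Part (iii).} For $2<L<\bar L(x)$, take a regular network and apply Corollary \ref{c-reg}. Next, consider any network with $h=0$ and $1/(1-x)<L_2\leq2$. Then $\alpha_c\in(0,1)$, and at $\alpha_c$ we have $r=0$ and $t_0=t_1=R(1-1/L_2)=0$. So $\rho_0(\alpha_c)=0$, while $\rho_0>0$ on $(0,\alpha_c)$, and verification backfires. For $L\leq2$, choose $P$ with $\langle k^2\rangle/\langle k\rangle^2=2/L$ and set $\lambda=L/\langle k\rangle$, so that $L_2=2$. Such a $P$ exists, since on distributions supported on $\{1,K\}$ this ratio takes every value in $[1,(K+1)^2/(4K)]$.

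\textbf{Part (iv).} Since $\bar L(0)=3$, part (iii) provides $P$ and $\lambda$ for which verification backfires when $x=h=0$. Let $\hat\rho_0$ be the prevalence of the truth in that economy. At $h=1$ the two types do not interact, and $\rho_0=x\psi(R(1))+(1-x)\hat\rho_0$. So verification backfires at $h=1$, and by continuity for all nearby $h$. \hfill$\blacksquare$

\bigskip\noindent\textbf{Proof of Corollary \ref{c-maj}.} Combine Proposition \ref{p-main}(i) with the argument for $1/(1-x)<L_2\leq2$ in the proof of part (iii). \hfill$\blacksquare$

\bigskip\noindent\textbf{Proof of Proposition \ref{p-ex}.} With $h=0$ and $x=2/5$, write $t=t_0=t_1$ and $s=t+r$. The steady state is the largest solution of
\[
r=\tfrac35(1-\alpha)\phi(r),\qquad t=\alpha\phi(s)+\tfrac25(1-\alpha)\phi(t).
\]

\emph{Step 1: a limiting system.} For $\zeta\geq0$ and an integer $K>13$, let
\[
\chi_0(\theta)=\frac{4\theta}{\theta+13},\qquad \chi(\theta)=\chi_0(\theta)+\zeta f(\theta/K).
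\]
For small rational $\varepsilon>0$, let a contact have $\lambda k=1/(13\varepsilon)$ with probability $20\varepsilon/3$, $\lambda k=1/(K\varepsilon)$ with probability $5\zeta\varepsilon/3$, and $\lambda k=5/3$ otherwise. A suitable $\lambda$ makes these degrees integers, and the contact probabilities determine $P$. Then
\[
\frac{\phi(\varepsilon\theta)}{\varepsilon}\leq\tfrac53\big(\theta+\chi(\theta)\big),\qquad
\frac{\psi(\varepsilon\theta)}{\varepsilon L}=\theta\big(1-\phi(\varepsilon\theta)\big)\leq\theta,
\]
and both bounds are attained in the limit $\varepsilon\to0$. For $0<\alpha<1/3$, consider
\begin{equation}\label{lim}
r=(1-\alpha)\big(r+\chi(r)\big),\qquad
t=\tfrac53\alpha\big(s+\chi(s)\big)+\tfrac23(1-\alpha)\big(t+\chi(t)\big).
\end{equation}
Equivalently,
\begin{equation}\label{lim2}
\alpha r=(1-\alpha)\chi(r),\qquad (1-3\alpha)t=5\alpha r+5\alpha\chi(s)+2(1-\alpha)\chi(t).
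\end{equation}
Since $\chi$ is bounded, so are the subsolutions of \eqref{lim}. Hence there is a largest solution, it dominates all subsolutions, and it is nondecreasing in $\chi$. At this solution put
\[
V(\alpha)=\alpha s+\tfrac25(1-\alpha)t=\alpha r+\tfrac15(2+3\alpha)t.
\]
The true steady state, divided by $\varepsilon$, is a subsolution of \eqref{lim}. Conversely, as in \eqref{sub}, any multiple $\xi\in(0,1)$ of the largest solution of \eqref{lim} is a subsolution of the rescaled true system for small $\varepsilon$. Therefore, for every $\alpha\in(0,1/3)$,
\begin{equation}\label{approx}
\frac{\rho_0(\alpha)}{\varepsilon L}\leq V(\alpha),\qquad \lim_{\varepsilon\to0}\frac{\rho_0(\alpha)}{\varepsilon L}=V(\alpha).
\end{equation}

\emph{Step 2: the case $\zeta=0$.} Write $V_0$ for $V$ in this case, and let $A_3=4/17$. For $\alpha\leq A_3$, \eqref{lim2} gives $\alpha r=4-17\alpha$ and
\[
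(1-3\alpha)t=20-65\alpha-\frac{260\alpha^2}{4+\alpha(t-4)}+2(1-\alpha)\chi_0(t).
\]
As $\alpha\to0$, $t$ tends to the positive solution $t_*$ of $t=20+2\chi_0(t)$. This equation is $t^2-15t-260=0$, so $t_*>25.2$. Thus $V_*:=V_0(0^+)=4+\frac25t_*>14$. Since $0<1-2\chi_0'(t_*)<1$, the implicit function theorem applies at $\alpha=0$ and gives
\[
\big(1-2\chi_0'(t_*)\big)\dot t=3t_*-65-2\chi_0(t_*)=2t_*-45>5.4.
\]
Hence $\dot t>5.4$, and
\[
\dot V_0(0^+)=-17+\tfrac35t_*+\tfrac25\dot t>-17+15.12+2.16>0.
\]
At $\alpha=A_3$ we have $r=0$ and $5t=46\chi_0(t)$, so $t=23.8$ and $V_0(A_3)=12.88$. We can therefore fix $\beta\in(0,A_3)$ with
\[
V_0(\beta)>V_*>V_0(A_3).
\]

\emph{Step 3: the case $\zeta>0$.} We have $V\geq V_0$, and we use three further facts.
\begin{enumerate}[(a)]
\item $V(\alpha)\leq V_*+o(1)$ as $(\alpha,\zeta)\to0$, uniformly in $K$. Indeed, \eqref{lim2} gives $\alpha r\leq4+\zeta$ and $(1-3\alpha)t\leq5(1+\alpha)(4+\zeta)+2\zeta+2\chi_0(t)$, so $t\leq t_*+o(1)$.
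\item For fixed $\alpha$ and $\zeta$, $V(\alpha)\to V_0(\alpha)$ as $K\to\infty$. Indeed, the largest solutions decrease to a solution for $\chi_0$, and they all dominate the largest solution for $\chi_0$.
\item For fixed $\zeta$ and $K$, $\liminf_{\alpha\to0}V(\alpha)\geq V_*+\zeta$. Indeed, $r\geq4/\alpha-17\to\infty$, so $\alpha r\to4+\zeta$, while $\liminf t\geq t_*$.
\end{enumerate}
By (a), choose first $\zeta>0$ and then $A_1\in(0,\beta)$ so small that
\[
\sup_K\ \sup_{0<\alpha\leq A_1}V(\alpha)<V_0(\beta)\qquad\text{and}\qquad V_0(A_1)<V_*+\zeta.
\]
By (b), choose $K$ with $V(A_1)<V_*+\zeta$ and $V(A_3)<V_0(\beta)$. By (c), choose $\alpha_1\in(0,A_1)$ with $V(\alpha_1)>V(A_1)$. For small $\varepsilon$, \eqref{approx} and continuity of $\rho_0$ at $0$ give
\[
\rho_0(\alpha_1)>\rho_0(A_1),\qquad \max_{\alpha\leq A_1}\rho_0(\alpha)<\rho_0(\beta),\qquad \rho_0(A_3)<\rho_0(\beta).
\]
So $A_1$ and $A_3$ are excessive. Any maximizer $A_2$ of $\rho_0$ on $[0,A_3]$ lies in $(A_1,A_3)$ and is not excessive. \hfill$\blacksquare$

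\end{document}
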